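# THE STRING SCALE FROM QUARK, LEPTON AND HIGGSINO MASSES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A family symmetry with Green–Schwarz anomalies makes the products of the down-quark and charged-lepton masses comparable, provided that the $\mu$ term is neutral and no heavy particle contributes to the anomalies. We remove both provisos. For any vector-like spectrum, any compact family group and any Kähler potential, we derive two sum rules for the unification scale and coupling, valid to all orders of perturbation theory. The heavy particles enter only through the coefficients of their mass terms, which the Froggatt–Nielsen hypothesis takes to be of order one. Two cases result. If the $\mu$ term is neutral or comes from the Kähler potential, no such thresholds can lift unification much above $10^{16}$ GeV. If the family symmetry itself suppresses $\mu$, unification occurs near $3\times10^{17}$ GeV, within a factor of two of the heterotic string scale. We exhibit charges that realize the second case.

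## I Introduction

If the standard model descends from the heterotic string, some of its measured parameters should reveal where the descent begins. The gauge couplings come close to doing so. With low-energy supersymmetry they meet at $M_X\approx10^{16}$ GeV, more than an order of magnitude short of the string scale. The fermion masses offer a second clue, since their hierarchies suggest powers of a small symmetry-breaking parameter $\lambda$ [1].

Ramond [2] pursued both clues. With Martin [3], he used vector-like particles at intermediate masses to postpone unification. With Binétruy [4], following Ibáñez and Ross [5], he attributed the mass hierarchies to a $U(1)$ whose anomalies are cancelled by the Green–Schwarz mechanism [6]. The outcome was that $\sin^2\theta_W=3/8$ implies

$$R\equiv\frac{m_dm_sm_b}{m_em_\mu m_\tau}\sim1$$

at short distances. Nir [7] allowed the $\mu$ term a charge $h$ and found $R\sim\lambda^h$; see also [8]. This appears to exclude the large $h$ that would explain the smallness of $\mu$ in the superpotential.

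These two arguments interfere with one another. A particle whose mass is suppressed by the family symmetry contributes to its anomalies, and the mass relations are then lost [9]. Conversely, raising the unification scale has required a choice of spectrum, model by model [3,10]. The closest spectrum-independent result is that of Maekawa and Yamashita [11]. For a simple unified group, or for charges that respect $SU(5)$, they showed at one loop that the heavy charges cancel from the unification conditions. The cut-off is then forced to be $M_X$, with $h\approx0$.

We show that the Green–Schwarz conditions alone, without $SU(5)$, tie the failure of the mass relation to the shift in the unification scale. The result is the pair of sum rules (13) and (14), which to our knowledge are new. They contain the mass relations of [2,4,7] as the special case without thresholds. We borrow the idea of cancelling heavy charges from [11], and the two low-energy invariants of the next section from Rystsov and Stepanyantz [12].

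We first express the data in a form free of wave-function factors. We then add an arbitrary heavy sector, and finally compare with the string.

## II The Light Fields

Let $a=Y,2,3$ label the gauge factors, and write $A_a=2\pi/\alpha_a(p)$ at the scale $p$. The electric charge is $I_3+Y$. The Dynkin indices, with $T_Y(r)=Y^2\dim r$, are

| | $Q$ | $\bar u$ | $\bar d$ | $L$ | $\bar e$ | $H_u,\ H_d$ |
|---|---|---|---|---|---|---|
| $2T_Y$ | 1/3 | 8/3 | 2/3 | 1 | 2 | 1 |
| $2T_2$ | 3 | 0 | 0 | 1 | 0 | 1 |
| $2T_3$ | 2 | 1 | 1 | 0 | 0 | 0 |

The adjoint Casimirs are $N_a=(0,2,3)$. The one-loop coefficients of the minimal supersymmetric model are $b_a=(11,1,-3)$.

The superpotential contains Yukawa matrices $Y_{u,d,e}$ and a Higgs mass $\mu_W$, none of which runs. Let $z_r(p)$ be the determinant, in family space, of the kinetic matrix of the field $r$. The moduli of the physical couplings are then

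$$\begin{aligned}
\det y_u&=\frac{|\det Y_u|}{(z_Qz_uz_{H_u}^3)^{1/2}},&\qquad \det y_d&=\frac{|\det Y_d|}{(z_Qz_dz_{H_d}^3)^{1/2}},\\
\det y_e&=\frac{|\det Y_e|}{(z_Lz_ez_{H_d}^3)^{1/2}},&\qquad \mu&=\frac{|\mu_W|}{(z_{H_u}z_{H_d})^{1/2}} .
\end{aligned}\tag{1}$$

The gauge couplings feel the same factors through $\zeta_a=\prod_rz_r^{T_a(r)}$. The exact beta functions [13] state that

$$A_a+N_a\ln\alpha_a+b_a\ln p+\ln\zeta_a$$

is independent of $p$. This holds to all orders in the NSVZ scheme, which agrees with $\overline{\rm DR}$ through two-loop running.

Two combinations of the $\zeta_a$ can be traded for masses. From the table and (1), with $R=\det y_d/\det y_e$,

$$\frac{(\zeta_Y\zeta_2)^{1/2}}{\zeta_3^{4/3}}=\left(\frac{z_Lz_ez_{H_u}z_{H_d}}{z_Qz_d}\right)^{1/2}=\left|\frac{\mu_W\det Y_e}{\det Y_d}\right|\frac R\mu ,\tag{2}$$

$$\zeta_3=z_Q(z_uz_d)^{1/2}=\left|\frac{\det Y_u\det Y_d}{\mu_W^3}\right|\frac{\mu^3}{\det y_u\det y_d}.\tag{3}$$

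There is no third combination. Multiplying $z_Q$ by a number, and dividing $z_u$ and $z_d$ by it, changes $\zeta_2$ and leaves (1) untouched.

Equations (2) and (3) give the two invariants of [12], which we write as a mass and a pure number:

$$\Lambda^9=p^{10}\,\frac R\mu\,\frac{\alpha_2}{\alpha_3^4}\,\exp\left[\frac{A_Y+A_2}{2}-\frac43A_3\right],\tag{4}$$

$$I=A_3+3\ln\frac{\alpha_3\mu}{p}-\ln(\det y_u\det y_d).\tag{5}$$

To evaluate them we put $\mu$ and all superpartner masses at $p=3$ TeV, and neglect finite superpartner corrections to the Yukawa couplings. The $\overline{\rm DR}$ values in Table 2 of [14] give

$$A_a=(593.8,\ 196.2,\ 78.19),\qquad R=2.36,\qquad \det y_u\det y_d=\frac{6.0\times10^{-19}}{(\sin\beta\cos\beta)^3}.$$

Hence $9\ln(\Lambda/p)=290.7+6.6+0.9$, and

$$\Lambda=7.4\times10^{17}\ {\rm GeV},\qquad I=112.6+3\ln(\sin\beta\cos\beta).\tag{6}$$

The common superpartner mass $m_S$ matters little. Below it, the exponent in (4) runs with the standard model coefficient $67/6$. At leading order, therefore, $\Lambda^9\propto m_S^{9-67/6}$, or $\Lambda\propto m_S^{-13/54}$.

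The scale $\Lambda$ is built from low-energy quantities alone, and it lies next to the string scale. We now determine when this is more than an accident.

## III The Heavy Fields

At a scale $M$, consider an $N=1$ theory whose gauge group is that of the standard model times a compact family group $G$. We take $G$ to commute with supersymmetry, and make two assumptions.

First, the couplings unify at $M$ with levels $k_a=(5/3,1,1)$ and coupling $\alpha_U=2\pi/A_U$. The mixed anomalies are of Green–Schwarz type. For each generator $X$ of $G$, summing over all chiral fields, light and heavy,

$$2\sum T_a\,X=k_aC.\tag{7}$$

Second, $G$ is broken by standard model singlets $\theta$. Every charged field outside the minimal model then acquires a mass from a $G$-invariant superpotential $W(\theta,\Phi)$. The number of these fields, their representations, their mixing with the families and the Kähler potential are all unrestricted.

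Choose a reference point $\theta_0$ on the orbit of $\langle\theta\rangle$ under the complexified group. Every element of that group is a positive element times an element of $G$. Absorbing the latter into $\theta_0$, we have

$$\langle\theta\rangle=\lambda^{-X}\theta_0,\qquad \ell\equiv\ln(1/\lambda),$$

for a single Hermitian generator $X$. The general case thus reduces to one $U(1)$ with real charges. For one field of charge $-1$, this is the usual $\lambda=\langle\theta\rangle/\theta_0$. Because $W$ is holomorphic, it is invariant under the complexified group, so that

$$W(\langle\theta\rangle,\Phi)=W(\theta_0,\lambda^X\Phi).\tag{8}$$

Work in a basis where $X$ is diagonal. In each standard model representation $\rho$, select the heavy fields by taking the square block $\mathcal M_\rho$ of the mass matrix that has the required size and the largest determinant. The remaining fields serve as coordinates for the three families and the Higgs pair.

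Now eliminate the heavy fields through $\partial W/\partial\Phi_{\rm heavy}=0$. The diagonal rescaling $\lambda^X$ preserves these equations, so the effective superpotential also obeys (8). Denoting values at $\theta_0$ by an index $0$, we obtain exactly

$$(Y_f)_{ij}=\lambda^{X_i+X_j+X_H}(Y^0_f)_{ij},\qquad |\mu_W|=\lambda^h\mu_0,\qquad \det\mathcal M_\rho=\lambda^{n_\rho}\det\mathcal M^0_\rho .\tag{9}$$

Here $h=X_{H_u}+X_{H_d}$, and $n_\rho$ is the sum of the charges of the rows and columns of $\mathcal M_\rho$. Mixing with the heavy fields also changes the kinetic matrices, and this is included in the $z_r$. If $\mu_W$ receives a contribution from supersymmetry breaking, we take the middle equation as the definition of $\mu_0$.

Let $\delta_a(\rho)$ be the contribution to $b_a$ of one massive multiplet. It equals $2T_a(\rho)$ for a conjugate pair and $T_a(\rho)$ for a self-conjugate representation. In both cases the block contributes $\delta_a(\rho)n_\rho$ to the anomaly. Let $X_r$ be the charge of the light field $r$, summed over families, and put $c_a=2\sum_rT_a(r)X_r$. Then (7) reads

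$$\sum_\rho\delta_a(\rho)\,n_\rho=k_aC-c_a.\tag{10}$$

We also need the exact form of the threshold corrections [13,15]. Heavy fields enter the low-energy couplings explicitly only through their holomorphic masses, because their wave-function factors cancel against those in their physical masses. Up to powers of $p$ over the heavy masses,

$$A_a+N_a\ln\alpha_a=k_aA_U+N_a\ln\alpha_U+\Delta_a+b_a\ln\frac Mp-\ln\zeta_a-\sum_\rho\delta_a(\rho)\ln\left|\det\frac{\mathcal M_\rho}{M}\right|.\tag{11}$$

The $\Delta_a$ are corrections from states at or above $M$. They can depend on $\theta$ only through holomorphic invariants, which are constant along the orbit.

The same numbers $\delta_a(\rho)n_\rho$ appear in (10) and, through (9), in (11). The last term of (11) is therefore $(k_aC-c_a)\ell$ plus its value at $\theta_0$. Define

$$\hat z_r=\lambda^{-2X_r}z_r,\qquad \hat\zeta_a=\lambda^{-c_a}\zeta_a,\qquad K_a=e^{-\Delta_a}\prod_\rho\left|\det\frac{\mathcal M^0_\rho}{M}\right|^{\delta_a(\rho)} .$$

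Equation (11) becomes

$$A_a+N_a\ln\alpha_a=k_a(A_U+C\ell)+N_a\ln\alpha_U+b_a\ln\frac Mp-\ln\hat\zeta_a-\ln K_a.\tag{12}$$

By (9), equations (1)–(3) remain true when $z_r,\zeta_a,Y_f,\mu_W$ are replaced by $\hat z_r,\hat\zeta_a,Y^0_f,\mu_0$.

Add the three equations (12) with weights $(\tfrac12,\tfrac12,-\tfrac43)$. These weights turn $k_a$, $b_a$ and $N_a$ into $0$, $10$ and $-3$, respectively. Eliminating the $\hat\zeta_a$ with (2) and comparing with (4), we find the first sum rule,

$$\boxed{\,M^{10}=\kappa\,\mu_0\,\alpha_U^3\,\Lambda^9\,},\qquad \kappa=\left|\frac{\det Y^0_e}{\det Y^0_d}\right|\frac{(K_YK_2)^{1/2}}{K_3^{4/3}}.\tag{13}$$

The color equation, together with (3) and (5), gives the second,

$$\boxed{\,A_U+C\ell+3\ln\frac{\alpha_U\mu_0}{M}=I+\ln\kappa'\,},\qquad \kappa'=|\det Y_u^0\det Y_d^0|\,K_3 .\tag{14}$$

All anomalous dimensions and Kähler corrections have dropped out. So have the individual charges, and with them every hierarchy generated by $\lambda$ among the heavy masses.

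As a check, remove the heavy fields, set $\Delta_a=0$ and take $p=M$. Then $\Lambda^9=M^{10}R/(\mu\alpha_U^3)$, and (13) becomes $R=\mu/(\kappa\mu_0)\sim\lambda^h$. This is Nir's relation, and for $h=0$ it is that of [2,4].

Once heavy fields are admitted, anomaly cancellation by itself leaves no such relation among the light masses. To see this, let $\mathcal U,\mathcal D,\mathcal L$ be the exponents of $\lambda$ in $\det Y_{u,d,e}$. The table gives

$$c_3=\mathcal U+\mathcal D-3h,\qquad \tfrac12(c_Y+c_2)-\tfrac43c_3=\mathcal L-\mathcal D+h\equiv\omega .$$

For any integers $c_2,c_3,\omega$, equation (10) is solved by pairs with the quantum numbers of $Q,\bar u,\bar d,L$ and exponents

$$n_Q=j,\qquad n_u=c_2-c_3+2j-\omega,\qquad n_d=C-c_2-4j+\omega,\qquad n_L=C-c_2-3j.\tag{15}$$

These are all non-negative if first $j$, and then $C$, is taken large enough. Thus $\mathcal L-\mathcal D$ is arbitrary, and (13) is what survives of the equality $\mathcal L=\mathcal D$.

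## IV Matching at the String Scale

The sum rules hold for any choice of $\theta_0$. To extract numbers we add the Froggatt–Nielsen hypothesis, which says that the family symmetry is the only source of hierarchy. In our language, there is a $\theta_0$ at which the $Y^0_f$ and $\mathcal M^0_\rho/M$ have singular values of order one. We also take the $\Delta_a$ to be at most of order one.

This is the standard assumption for a single $\theta$, or for as many $\theta$ fields as $U(1)$ factors [16]. It is equally natural when the gauge-invariant combinations of the $\theta$ are fixed by a generic superpotential, since the $F$-term equations do not contain the Fayet–Iliopoulos parameter. It fails if a neutral combination such as $\theta\bar\theta$ supplies an independent small number.

Inserting (6) in (13),

$$M=2.7\times10^{16}\ {\rm GeV}\,\left(\kappa\,\alpha_U^3\,\frac{\mu_0}{3\ {\rm TeV}}\right)^{1/10}.\tag{16}$$

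This is to be compared with the weakly coupled heterotic value [17],

$$M_{\rm str}=5.27\times10^{17}\,(4\pi\alpha_U)^{1/2}\ {\rm GeV}.$$

The comparison is decided by $\mu_0$, the Higgs mass before suppression by the family symmetry.

Suppose first that the $\mu$ term is neutral, as in [2], so that $\mu_0\sim\mu$. The same order of magnitude bounds $\mu_0$ if the term comes from the Kähler potential [18]. With one $\theta$, one then has $\mu_W\sim m_{3/2}\lambda^{|h|}$, so that $\mu_0\lesssim m_{3/2}$, which we take to be a few TeV.

For $\mu_0=3$ TeV and $\alpha_U=1/25$, equation (16) gives $M=1.0\times10^{16}\kappa^{1/10}$ GeV. Reaching $M_{\rm str}$ would take $\kappa\approx4\times10^{15}$. A stronger coupling does not help, because $M/M_{\rm str}\propto\alpha_U^{-1/5}$. *In this case no vector-like spectrum whose masses are set by the family symmetry can close the gap.* The two proposals of [2] therefore cannot be realized by the same symmetry.

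Suppose instead that the $\mu$ term is treated like every other term of the superpotential. Then $\mu_0=M$, up to a coefficient that we absorb in $\kappa$ and $\kappa'$. The sum rules become

$$M=(\kappa\,\alpha_U^3)^{1/9}\Lambda,\qquad A_U+C\ell+3\ln\alpha_U=I+\ln\kappa'.\tag{17}$$

The one remaining unknown, $C\ell$, is bounded by the $D$ term. At lowest order in $\alpha_U$, with canonical kinetic terms for $\theta$, its vanishing requires [6]

$$-\sum_iX_i|\langle\theta_i\rangle|^2=\frac{C\,M_P^2}{2A_U},$$

where $M_P$ is the reduced Planck mass. Put $v_i=-2X_i\ell$, so that $|\langle\theta_i\rangle|^2=e^{-v_i}|\theta_{0i}|^2$. Multiplying by $\ell$, we get

$$C\ell=A_U\sum_iv_ie^{-v_i}\,\frac{|\theta_{0i}|^2}{M_P^2}.$$

Now $ve^{-v}\le1/e$. If $\sum_i|\theta_{0i}|^2\le M_P^2$, and no expectation value exceeds its reference value, it follows that

$$0\le C\ell\le A_U/e .$$

For $\tan\beta=10$ we have $I=105.6$. With $\kappa'=1$, the two extremes of (17) are $A_U=114.3$ and $A_U=82.9$. Therefore

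$$13\lesssim\alpha_U^{-1}\lesssim18,\qquad M=(2.8\text{ to }3.1)\times10^{17}\,\kappa^{1/9}\ {\rm GeV},\qquad \frac{M}{M_{\rm str}}\approx0.6\,\kappa^{1/9}.\tag{18}$$

*If the family symmetry explains the size of $\mu$, the couplings unify perturbatively and close to the string scale, whatever the intermediate spectrum.* Exact agreement needs $\kappa$ between about 50 and 90, in place of $4\times10^{15}$. The reason is that the missing factor in the scale is essentially the ninth root of $M_X/\mu$.

The ninth root also limits the uncertainty. A heavy multiplet enters $\kappa$ with the power

$$w_\rho=\tfrac12(\delta_Y+\delta_2)-\tfrac43\delta_3,$$

which is $-1,0,-1,1,1$ for pairs of type $Q,\bar u,\bar d,L,\bar e$. Suppose there are $m_\rho$ multiplets of each type, the $\Delta_a$ vanish, and every singular value lies between $1/c$ and $c$. At fixed $\alpha_U$, $M$ then differs from its central value by at most a factor $c^{N/9}$, where $N=7+\sum_\rho|w_\rho|m_\rho$. Large spectra with systematically large or small coefficients can thus erode (18). The coupling is also stable: a change of $2\pi$ in $I+\ln\kappa'$ moves $\alpha_U^{-1}$ by about one unit.

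One combination of the equations (12) remains unused. It is most transparent at one loop, with unit coefficients and with the minimal model taken to unify at $M_X$. Equation (12) then says that $b_a\ln(M/M_X)-c_a\ell$ is proportional to $k_a$, or

$$10\ln\frac M{M_X}=(\mathcal L-\mathcal D+h)\,\ell,\qquad 4\ln\frac M{M_X}=(c_2-c_3)\,\ell .\tag{19}$$

Family charges that respect $SU(5)$ have $\mathcal L=\mathcal D$ and $c_2-c_3=h$. They force $h=0$ and $M=M_X$, which is the conclusion of [11]. Without $SU(5)$, the second equation instead fixes

$$3X_Q+X_L=\mathcal U+\mathcal D-4h+\frac4\ell\ln\frac{M}{M_X}.$$

The left side is the total charge of three operators $QQQL$, one for each family. It is large and negative when $h$ is large, so on average these operators carry the sign of charge that holomorphy excludes from the fundamental superpotential.

It remains to show that the conditions can all be met. Take one $\theta$ of charge $-1$ and three heavy pairs, with the following values of $2X$.

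| Field | $2X$ |
|---|---|
| $Q_i$ | $-1,\ -3,\ -7$ |
| $\bar u_i$ | $-5,\ -11,\ -15$ |
| $\bar d_i$ | $-9,\ -11,\ -11$ |
| $L_i$ | $-25,\ -27,\ -27$ |
| $\bar e_i$ | $15,\ 13,\ 9$ |
| $H_u,\ H_d$ | $22,\ 22$ |
| $Q'$ and its partner | $-9,\ 39$ |
| $\bar u'$ and its partner | $-15,\ 47$ |
| $\bar d'$ and its partner | $-13,\ 27$ |

The diagonal Yukawa exponents are the familiar $(8,4,0)$ for the up quarks and $(6,4,2)$ for the down quarks and charged leptons. The Cabibbo angle is of order $\lambda$, and $h=22$. The half-integer charges enforce matter parity, and every operator $QQQL$ has negative charge.

The heavy exponents are $(n_Q,n_u,n_d)=(15,16,7)$, which is (15) with $j=15$ and $C=11$. The mixed anomalies, light plus heavy, are

$$(-34,-34,-42)+\left(\tfrac{157}3,45,53\right)=11\left(\tfrac53,1,1\right).$$

The anomaly ${\rm Tr}\,YX^2$ must vanish by itself, and it does. The light fields give $-492$, and the three pairs give $-360+992-140=492$. The fields listed, with $\theta$, have ${\rm Tr}\,X=31/2$. Singlets of positive half-integer charge bring this to the required $12C$, and the cubic anomaly then fixes the level of $X$.

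We can test (18) on this model by ordinary one-loop running, with unit coefficients and $\theta_0=M_P$:

$$A_a=k_aA_U+b_a\ln\frac Mp+\ell\left(\tfrac{157}3,45,53\right),\qquad \lambda^2=\frac{11}{2A_U}.$$

Imposing the values of $A_Y+A_2$ and $A_3$ at 3 TeV gives $\ln(M/p)=32.25$, $A_U=98.5$ and $\ell=1.4425$. That is,

$$M=3.0\times10^{17}\ {\rm GeV},\qquad \alpha_U^{-1}=15.7,\qquad \lambda=0.236,\qquad \mu=M\lambda^{22}=5\ {\rm TeV}.$$

The remaining coupling comes out as $A_2=195.7$, against $196.2$ from the data. The heavy pairs lie near $10^8$, $3\times10^7$ and $10^{13}$ GeV. The integers were chosen to satisfy the constraints, so the example demonstrates consistency and is not a further prediction.

The sum rules (13) and (14) are exact in perturbation theory under the assumptions of Section III, while the numbers in (18) rest in addition on coefficients of order one. We have not constructed a string vacuum with these charges, nor studied its soft terms or the baryon violation induced by heavy exchange. The closeness of $\mu$ to the superpartner masses, and the apparent meeting at $M_X$, are accommodated by the choice of charges and are not explained. Within this framework, however, the lightness of the Higgsinos and the gap between $M_X$ and the string scale are a single problem, and a symmetry that accounts for the first also closes the second to within a factor of about two.
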